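\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\M}{{\rm M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{Sharp Bounds for Proportions of Cyclic Matrices in Reducible Matrix Groups and Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A square matrix is \emph{cyclic} when its minimal and characteristic polynomials coincide. In the stabiliser of a proper nonzero subspace of $\F_q^n$, the proportion of cyclic matrices is known to be $1-q^{-2}+O(q^{-3})$. For every $q$ we find the exact supremum and infimum of this proportion over all dimensions, both for groups and for algebras. We determine the exact exponential rate of convergence as $n\to\infty$, and prove a conjecture of Brown, Praeger and Giudici on the expansion of the limit. For the stabiliser of any flag with $k\ge2$ steps, we show that the logarithm of the proportion is $-(k/q-1+(1-1/q)^k)(1+O(q^{-1}))$, uniformly in all parameters. Finally, in any matrix algebra that contains a cyclic matrix, the proportion is bounded below by a positive constant depending only on the composition length of the natural module.
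\end{abstract}

\tableofcontents

\section{Introduction}

A group or algebra of matrices over $\F_q$ is \emph{reducible} if it preserves a proper nonzero subspace of $V=\F_q^n$. The version of the {\sc Meataxe} irreducibility test due to Neumann and Praeger \cite{NP2} draws random elements until it meets a \emph{cyclic} matrix, one whose minimal polynomial has degree $n$. To analyse such a search on reducible input, one needs to know how common cyclic matrices are there.

Neumann and Praeger \cite{NP1} showed that the proportion in the full algebra $\M(n,q)$, for $n\ge2$, is $1-q^{-3}+O(q^{-4})$. Wall \cite{W} and Fulman \cite{F1} computed the limits as $n\to\infty$ for $\M(n,q)$ and $\GL(n,q)$, and Fulman \cite{F2} did so for the stabiliser of a line. Write $c_\GL(r,s)$ and $c_\M(r,s)$ for the proportions of cyclic matrices in the stabilisers, in $\GL(n,q)$ and $\M(n,q)$, of a subspace of dimension $r$ and codimension $s=n-r$. Brown, Praeger and Giudici \cite[Theorem 1.1]{BPG} proved that, for fixed $r$, both have limits of the form $1-q^{-2}+O_r(q^{-3})$ as $s\to\infty$. The strongest later result that we know is due to Brown, Giudici, Glasby and Praeger \cite{BGGP}: for all $r,s\ge1$,
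\begin{equation}\label{old}
q^{-2}-\tfrac43q^{-3}\le 1-c_\M(r,s)\le q^{-2}+\tfrac{35}3q^{-3}.
\end{equation}
They indicate how to obtain similar estimates for groups, and point out that a nontrivial upper bound for $q=2$ requires a different argument. Our main result gives the optimal bounds for every $q$.

Put $\omega(m)=\prod_{i=1}^m(1-q^{-i})$, allowing $m=\infty$, and
\[
L_k=\omega(\infty)^k\prod_p\left(1+\frac{1-(1-q^{-\deg p})^k}{q^{\deg p}-1}\right),
\]
where $p$ runs over the monic irreducible polynomials in $\F_q[t]$.

\begin{theorem}\label{main}
Let $r,s\ge1$.
\begin{enumerate}
\item[(1)] If $q\ge3$, then
\[
\frac1{q(q-1)}\le 1-c_\GL(r,s)\le\frac{q^5+q^4-7q^3+2q^2+5q+1}{q^3(q-1)^3(q+1)}.
\]
Equality holds on the left exactly when $r=s=1$, and on the right exactly when $r=s=2$. If $q=2$, then $\frac12\le c_\GL(r,s)\le\frac7{12}$, with equality exactly when $r+s=2$ and $r+s=3$, respectively.
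\item[(2)] The proportion $c_\M(r,s)$ is strictly decreasing in $r$ and in $s$. Its maximum is $1-q^{-2}$ and its infimum is $L_2$. In particular $c_\M(r,s)>0.31$ and
\[
q^{-2}\le 1-c_\M(r,s)<q^{-2}+4q^{-3}+3q^{-4},
\]
and the last expression exceeds $1-L_2$ by $O(q^{-5})$.
\end{enumerate}
\end{theorem}

We next describe the limits $c_\GL(r,\infty)$ and $c_\M(r,\infty)$, and the speed at which they are approached.

\begin{theorem}\label{rates}
Fix $r\ge1$.
\begin{enumerate}
\item[(1)] For fixed $q$ and $\theta>1$, we have $c_\GL(r,s)-c_\GL(r,\infty)=O(\theta^{-s})$ if and only if $\theta<q^2$.
\item[(2)] For fixed $q$, as $s\to\infty$,
\[
q^s\bigl(c_\M(r,s)-c_\M(r,\infty)\bigr)\longrightarrow\frac{c_\M(r,\infty)-\omega(r)\omega(\infty)}{q-1}>0.
\]
\item[(3)] As $q\to\infty$,
\begin{align*}
c_\GL(r+1,\infty)-c_\GL(r,\infty)&=(-1)^rq^{-2r-1}+O_r(q^{-2r-2}),\\
c_\M(r+1,\infty)-c_\M(r,\infty)&=-2q^{-r-2}+O_r(q^{-r-3}).
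\end{align*}
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{BPG} the range $\theta<q(q-1)$ is asserted for both groups and algebras. Part (1) enlarges it for groups. Part (2) shows that for algebras the correct range is $\theta\le q$, so that assertion needs correcting when $q\ge3$. (The series $(1-t)C_\M(t)$, taken there to converge for $|t|<q^2$, has a pole at $t=q$. The values of the limits are not affected.)

The formulae in \cite{BPG} express the limits as power series in $q^{-1}$, and it is conjectured in \cite[Section 4.4]{BPG} that each coefficient of $c_\GL(r,\infty)$ is independent of $r$ once $r$ is large. Part (3) proves this with the exact threshold. For $r_0\ge1$, the terms up to $q^{-j}$ are the same for all $r\ge r_0$ if and only if $r_0\ge j/2$. For algebras the condition is $r_0\ge j-1$. Stabilisation results for the classical groups themselves are found in \cite{BF,W}.

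We then turn to smaller groups and algebras. A flag $0=V_0<\dots<V_k=V$ has \emph{type} $\ba=(a_1,\dots,a_k)$ if $\dim V_i/V_{i-1}=a_i$. Let $c_\GL(\ba)$ and $c_\M(\ba)$ be the proportions of cyclic matrices in its stabilisers.

\begin{theorem}\label{flags}
Let $\ba$ have $k\ge2$ parts, and put $\psi=k/q-1+(1-1/q)^k$.
\begin{enumerate}
\item[(1)] The proportion $c_\M(\ba)$ is strictly decreasing in each $a_i$, and tends to $L_k$ as $\min a_i\to\infty$.
\item[(2)] There is an absolute constant $C$ such that, for $c=c_\GL(\ba)$ and for $c=c_\M(\ba)$,
\[
(1-q^{-1})^2\,\psi\le-\log c\le(1+Cq^{-1})\,\psi.
\]
\end{enumerate}
\end{theorem}

For $k=2$ we have $\psi=q^{-2}$. If $q\to\infty$ and $k/q\to x$, then both proportions tend to $\exp(1-x-e^{-x})$, whatever the dimensions $a_i$.

The problem of estimating the proportion $c(\A)$ of cyclic matrices in an arbitrary reducible algebra $\A$ is raised in \cite[Section 1]{BGGP}. It can be zero, as the scalar matrices show. In every other case it has a lower bound independent of the dimension.

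\begin{theorem}\label{general}
Let $\A$ be a unital subalgebra of $\M(n,q)$ containing a cyclic matrix, and let $k$ be the composition length of the $\A$-module $V$.
\begin{enumerate}
\item[(1)] We have $1-c(\A)\le\max\{k,\binom k2\}\,q^{-1}+O(k^2q^{-2})$, with an absolute implied constant. For each $k$ the coefficient of $q^{-1}$ is best possible.
\item[(2)] There is $\delta_k>0$, depending only on $k$, such that $c(\A)\ge\delta_k$.
\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{rates} are proved in Section \ref{smax}, together with Theorem \ref{flags}(1). Theorem \ref{flags}(2) is proved in Section \ref{sflags}, and Theorem \ref{general} in Section \ref{sgeneral}. We do not determine the extremal types for $c_\GL(\ba)$ when $k\ge3$, nor an explicit value of $\delta_k$.

Our starting points are the orbit count of \cite{BPG} and Wall's relation between cyclic and separable matrices \cite{W} (see also \cite[Section 2.2]{F3}), which Fulman \cite{F2} adapted to affine groups. We apply the relation to one diagonal block at a time, with the characteristic polynomials of the others held fixed. For Theorem \ref{general} we adapt to the radical of $\A$ a linearisation used for $p$-adic matrices by Lee \cite{L} and by Cheong and Huang \cite{CH}.

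\section{Preliminary Results}

Throughout, $u=q^{-1}$, polynomials are monic, and $|f|=q^{\deg f}$. The letter $p$ denotes a \emph{prime}, that is, an irreducible polynomial in $\F_q[t]$. Whenever a prime $p$ is under discussion, $d=\deg p$ and $Q=q^d$. The number $N_d$ of primes $p\ne t$ of degree $d$ is at most $(q^d-1)/d$. Unique factorisation gives
\begin{equation}\label{euler}
\prod_p(1-z^d)=1-qz,\qquad \prod_p(1+z^d)=\frac{1-qz^2}{1-qz}.
\end{equation}
Let $\Phi(f)=|f|\prod_{p\mid f}(1-Q^{-1})$ be the number of units of $\F_q[t]/(f)$, and put $\omega(\ba)=\prod_i\omega(a_i)$. For $k=2$ the next lemma is the orbit count of \cite[Section 4]{BPG}.

\begin{lemma}\label{count}
For every type $\ba$,
\[
c_\GL(\ba)=\sum_{\substack{\deg f_i=a_i\\ t\nmid f_1\cdots f_k}}\frac1{\Phi(f_1\cdots f_k)},\qquad
c_\M(\ba)=\omega(\ba)\sum_{\deg f_i=a_i}\frac1{\Phi(f_1\cdots f_k)}.
\]
In particular, both are symmetric in $a_1,\dots,a_k$.
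\end{lemma}

\begin{proof}
The cyclic matrices with characteristic polynomial $h$ form one conjugacy class, of size $|\GL(V)|/\Phi(h)$. For each of them $V\cong\F_q[t]/(h)$, so its invariant flags of type $\ba$ correspond to the factorisations $h=f_1\cdots f_k$ with $\deg f_i=a_i$. The flags of type $\ba$ form one $\GL(V)$-orbit, of size $|\GL(V)|/|P|$, where $P$ is a stabiliser. Count the pairs consisting of a cyclic matrix and an invariant flag in two ways, and use the fact that the stabiliser in $\M(n,q)$ has order $|P|/\omega(\ba)$.
\end{proof}

\section{The Method of Wall}

\subsection{Adding One Block}

For a polynomial $g$ coprime to $t$, define
\[
T_g(s)=\sum_{\deg f=s,\ t\nmid f}\frac{\Phi(g)}{\Phi(fg)},\qquad
S_g(s)=\sum_{\substack{\deg f=s,\ \gcd(f,tg)=1\\ f\text{ squarefree}}}\frac1{\Phi(f)}.
\]
Both equal $1$ for $s=0$ and $0$ for $s<0$. The number $S_g(s)$ is the proportion of elements of $\GL(s,q)$ whose characteristic polynomial is squarefree and coprime to $g$, so $0\le S_g(s)\le1$.

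\begin{lemma}\label{wall}
The following hold for $s\ge0$.
\begin{enumerate}
\item[(1)] $\displaystyle\sum_sT_g(s)y^s=\frac{1-uy}{1-y}\prod_{p\nmid tg}\left(1+\frac{y^d}{Q(Q-1)}\right)$.
\item[(2)] $T_g(s)=(1-u)\sum_{j<s}u^jS_g(j)+u^sS_g(s)$. Hence $1-u\le T_g(s)\le1$, and for $0\le\ell<s$,
\[
T_g(s)=T_g(\ell)+u^{\ell+1}\bigl(\overline S-S_g(\ell)\bigr),
\]
where $\overline S$ is a convex combination of $S_g(\ell+1),\dots,S_g(s)$.
\item[(3)] If $p\nmid tg$, then $T_{gp}(s)=T_g(s)-T_{gp}(s-d)/(Q(Q-1))$.
\item[(4)] If $t\nmid e$, then the terms of $T_g(s)$ with $e\mid f$ have sum
\[
\frac{\Phi(g)}{\Phi(ge)}\,T_{ge}(s-\deg e).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Phi(g)/\Phi(fg)$ is multiplicative in $f$. Its Euler factor at $p\mid g$ is $(1-y^d/Q)^{-1}$, and at $p\nmid tg$ it is
\[
1+\frac{y^d}{(Q-1)(1-y^d/Q)}=\left(1-\frac{y^d}Q\right)^{-1}\left(1+\frac{y^d}{Q(Q-1)}\right).
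\]
Thus (\ref{euler}) gives (1). The product in (1) is $\sum_jS_g(j)(uy)^j$, which gives (2). Comparing (1) for $g$ and $gp$ gives (3). For (4), write $f=ef'$.
\end{proof}

\subsection{Estimates in General Linear Groups}

Write $c(n)=T_1(n)$ for the proportion of cyclic matrices in $\GL(n,q)$. Write $\tau_m=T_g$ and $\sigma_m=S_g$ when $g$ is a product of $m$ distinct linear primes other than $t$. Put
\begin{gather*}
v=\frac1{q-1},\qquad\varepsilon=\frac1{q(q-1)},\qquad\gamma=\frac1{q(q^2-1)},\\
h_3=\frac q{(q-1)(q^3-1)},\qquad h_4=\frac q{(q-1)^2(q^4-1)}.
\end{gather*}
Expanding $\sum_j\sigma_0(j)z^j=\prod_d(1+z^d/(q^d-1))^{N_d}$ gives $\sigma_0(1)=1$ and
\begin{equation}\label{small}
\sigma_0(2)=1-\frac q{q^2-1},\quad\sigma_0(3)=\sigma_0(2)+h_3,\quad\sigma_0(4)=\sigma_0(3)-h_4.
\end{equation}
In particular $c(1)=1$ and $c(2)=1-\gamma$. Separating the polynomials divisible by $t-1$, we also have
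\begin{equation}\label{sigma1}
\sigma_1(j)=\sigma_0(j)-v\sigma_1(j-1),\qquad \sigma_1(j)\le c(j)-v\tau_1(j-1).
\end{equation}

\begin{lemma}\label{one}
Put
\[
\Delta=u^5\Bigl((q^2-1)h_3-(q-1)h_4-\frac1{q^2-1}\Bigr),\quad
\gamma'=(1-u^2)\gamma-(1-u)u^3h_3.
\]
\begin{enumerate}
\item[(1)] We have $\Delta>0$, and $c(n)\ge c(2)+\Delta$ for $n\ge3$.
\item[(2)] We have $c(n)\le1-\gamma'$ for $n\ge2$.
\item[(3)] For $n\ge0$ we have $1-T_g(n)\le\gamma+\sum_{p\mid g}1/(Q(Q-1))$. In particular $1-\tau_m(n)\le\gamma+m\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Positivity holds because $(q^2-1)h_3>1/q$, while the two subtracted terms have sum at most $\frac75(q^2-1)^{-1}<1/q$.

We claim that $\sigma_0(j)\ge1-v$ for all $j$. This is trivial for $q=2$, so let $q\ge3$. Lemma \ref{wall}(2) with $\ell=2$ gives $c(j)\ge1-\gamma-u^3\ge1-\frac{17}8u^3$. By Lemma \ref{wall}(4) with $e=p^2$,
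\[
c(j)-\sigma_0(j)\le\sum_{p\ne t}\frac1{Q(Q-1)}\le\sum_{d\ge1}\frac{u^d}d\le v-\frac{u^2}2-\frac{2u^3}3\le v-\frac{13}6u^3.
\]
The claim follows. Now $c(3)>c(4)=c(2)+u^3h_3-u^4h_4$, and for $n\ge4$ Lemma \ref{wall}(2) gives
\[
c(n)\ge c(4)+u^5(1-v-\sigma_0(4))=c(2)+\Delta.
\]

(2) This is clear for $n=2$. For $n\ge3$, Lemma \ref{wall}(2) gives
\[
1-c(n)\ge(1-u)\bigl(u^2(1-\sigma_0(2))+u^3(1-\sigma_0(3))\bigr)=\gamma'.
\]

(3) By (1), $1-c(n)\le\gamma$. Apply Lemma \ref{wall}(3) once for each prime dividing $g$.
\end{proof}

\section{Stabilisers of Subspaces}\label{smax}

\subsection{Extreme Proportions in the Groups}

We compare $c_\GL(r,s)$ with the first terms of an inclusion--exclusion formula. Put
\begin{gather*}
\beta=\binom{q-1}2u^2v^4=\frac{(1-v)\varepsilon^2}2,\qquad\beta'=\frac{N_2}{q^2(q^2-1)^2},\\
\rho=\frac{(1-v)(1-2v)\varepsilon^3}6+\frac{u^6}{3(1-u^2)(1-u^3)},\\
E(r,s)=c(r)c(s)-\varepsilon\tau_1(r-1)\tau_1(s-1)+\beta\tau_2(r-2)\tau_2(s-2).
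\end{gather*}
The last term of $E(r,s)$ is omitted when $q=2$.

\begin{lemma}\label{sieve}
We have $c_\GL(1,s)=\tau_1(s)$. For $r,s\ge2$,
\[
E(r,s)-\beta'-\rho\le c_\GL(r,s)\le E(r,s).
\]
The term $\rho$ may be omitted if $\min(r,s)=2$, and $c_\GL(2,2)=E(2,2)-\beta'$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{count}. The same lemma gives
\begin{equation}\label{gcd}
c_\GL(r,s)=\sum_{f,g}\frac1{\Phi(f)\Phi(g)}\prod_{p\mid\gcd(f,g)}(1-Q^{-1}),
\end{equation}
where $f,g$ are coprime to $t$ and have degrees $r,s$. Suppose that $f,g$ have $m$ common linear primes. The product is at most $1-mu+\binom m2u^2$, and falls short of this by at most
\[
\binom m3u^3+\sum_{p\mid\gcd(f,g),\ d\ge2}Q^{-1}.
\]
When $r=s=2$ this is exactly the shortfall. By Lemma \ref{wall}(4), the pairs with $e\mid\gcd(f,g)$ have total weight $T_e(r-\deg e)T_e(s-\deg e)/\Phi(e)^2$. Hence the upper bound sums to $E(r,s)$. The quadratic primes contribute at most $\beta'$ to the shortfall, with equality when $r=s=2$. The other terms vanish unless $r,s\ge3$, and contribute at most
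\[
\binom{q-1}3u^3v^6+\sum_{d\ge3}\frac{N_d}{q^d(q^d-1)^2}\le\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Lemma \ref{sieve} gives $c_\GL(1,1)=1-\varepsilon$ and
\begin{align*}
c_\GL(2,2)&=(1-\gamma)^2-\varepsilon(1-\varepsilon)^2+\beta-\beta'\\
&=1-\frac{q^5+q^4-7q^3+2q^2+5q+1}{q^3(q-1)^3(q+1)}.
\end{align*}
By symmetry assume $r\le s$. When $r\ge2$, let $\nu$ be the number of entries of $(r,s)$ that are at least $3$.

\medskip\noindent\textbf{Case $q\ge4$.}
Here $\gamma/\varepsilon^2=q(q-1)/(q+1)$, $\gamma\le\varepsilon/5$, $\gamma'\ge0.92\gamma$ and $\varepsilon+\gamma\le0.1$. Put $\eta=\gamma'-\varepsilon(\gamma+\varepsilon)$. The definitions give the following bounds.
\[
\begin{array}{c|cccc}
&\gamma/\varepsilon^2&\eta/\varepsilon^2&\beta/\varepsilon^2&\rho/\varepsilon^3\\\hline
q=4&2.4&\ge1&1/3&\le0.19\\
q\ge5&\ge10/3&\ge1.9&\le1/2&\le0.5
\end{array}
\]
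By Lemmas \ref{wall}(3) and \ref{one},
\begin{equation}\label{taubound}
1-\varepsilon-\gamma\le\tau_1(n)\le1-\varepsilon-\eta\qquad(n\ge2).
\end{equation}
The table shows that $\gamma>\gamma^2+2\varepsilon^2+\beta$, so $E(2,2)<1-\varepsilon-\gamma$. Thus $c_\GL(2,2)<c_\GL(1,s)<1-\varepsilon$ for $s\ge2$.

Let $r\ge2$. Since $\gamma'(2-\gamma')>4\varepsilon^2>2\varepsilon(\gamma+\varepsilon)+\beta$, we have
\[
E(r,s)\le(1-\gamma')^2-\varepsilon(1-\varepsilon-\gamma)^2+\beta<1-\varepsilon.
\]
For the lower bound, (\ref{taubound}) and Lemma \ref{one} give $c(r)c(s)\ge c(2)^2$ and
\begin{align*}
(1-\varepsilon)^2-\tau_1(r-1)\tau_1(s-1)&\ge0.9\,\nu\eta,\\
1-\tau_2(r-2)\tau_2(s-2)&\le2.2\,\nu\varepsilon.
\end{align*}
Therefore $c_\GL(r,s)-c_\GL(2,2)\ge\nu(0.9\,\varepsilon\eta-2.2\,\varepsilon\beta-\rho/2)$. By the table this is positive when $\nu\ge1$.

\medskip\noindent\textbf{Case $q=3$.}
Here $\varepsilon=\frac16$, $\gamma=\frac1{24}$, $\beta=\frac1{144}$, $\Delta>0.0013$, $\gamma'>0.0356$ and $\rho<0.00054$. By (\ref{small}) and (\ref{sigma1}), the values $\sigma_1(0),\dots,\sigma_1(4)$ are
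\[
1,\quad\tfrac12,\quad\tfrac38,\quad\tfrac{103}{208},\quad\tfrac{1771}{4160},
\]
and $\sigma_1(j)\le\frac23$ for $j\ge1$. Apply Lemma \ref{wall}(2), using the terms $j\le2$ for the lower bound and $\ell=4$ for the upper bound when $n\ge5$. We obtain
\[
0.8055<\tau_1(n)<0.8241\qquad(n\ge2).
\]
As $c_\GL(2,2)=\frac{695}{864}<0.8055$, this settles $r=1$. For $r\ge2$,
\[
E(r,s)\le0.9644^2-\tfrac16\,0.8055^2+\tfrac1{144}<\tfrac56.
\]
Since $\tau_2(n)\ge\frac23$, the difference $c_\GL(r,s)-c_\GL(2,2)$ is at least
\begin{align*}
\tfrac{23}{24}\Delta+\tfrac5{36}(\tfrac56-0.8241)-\tfrac1{432}&>0.0002&&\text{if }\nu=1,\\
\tfrac{23}{12}\Delta+\tfrac16(\tfrac{25}{36}-0.8241^2)-\tfrac5{1296}-\rho&>0.0006&&\text{if }\nu=2.
\end{align*}

\medskip\noindent\textbf{Case $q=2$.}
The values $\sigma_1(0),\dots,\sigma_1(4)$ are $1,0,\frac13,\frac27,\frac15$. Thus $\tau_1(1),\dots,\tau_1(4)$ are $\frac12,\frac7{12},\frac{97}{168},\frac{961}{1680}$, and $\tau_1(n)>\frac12$ for $n\ge2$. By (\ref{sigma1}), $\sigma_1(j)\le\frac12$ for $j\ge1$, so Lemma \ref{wall}(2) with $\ell=4$ shows that $\tau_1(n)\le\frac7{12}$ for $n\ge1$. Since $c(j)=\tau_1(j)+\frac12\tau_1(j-1)$, (\ref{sigma1}) now improves to $\sigma_1(j)\le\frac7{12}-\frac14=\frac13$. Repeating the argument gives $\tau_1(n)\le\frac{97}{168}$ for $n\ge3$. This settles $r=1$.

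For $r\ge2$, write $x,x',y,y'$ for $\tau_1(r),\tau_1(r-1),\tau_1(s),\tau_1(s-1)$. Then
\[
E(r,s)=xy+\tfrac12(xy'+x'y)-\tfrac14x'y',
\]
which is nondecreasing in each variable on $[\frac12,1]^4$. If $r=2$ it equals $\frac56y+\frac16y'\le\frac7{12}$. If $r\ge3$, substituting $x=y=\frac{97}{168}$ and $x'=y'=\frac7{12}$ shows that it is less than $0.5852$. In (\ref{gcd}), the pairs with $t^2+t+1\mid\gcd(f,g)$ have total weight at least $\frac1{36}$. For each of them the bound used to obtain $E(r,s)$ is too large by at least $\frac18$. Hence $c_\GL(r,s)<0.5852-\frac1{288}<\frac7{12}$.

Finally, $c_\GL(2,2)=\frac{13}{24}$, $\beta'=\frac1{36}$, $\rho=\frac1{126}$, and $c(n)\ge\frac56+\Delta>0.845$ for $n\ge3$. For $\nu=1$ and $\nu=2$, Lemma \ref{sieve} gives the lower bounds
\[
\tfrac56\cdot0.845-\tfrac7{48}-\tfrac1{36}\quad\text{and}\quad0.845^2-\tfrac{49}{288}-\tfrac1{36}-\tfrac1{126}.
\]
Both exceed $\frac12$.
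\end{proof}

\subsection{Extreme Proportions in the Algebras}

For algebras it is no harder to treat all flags at once.

\begin{proof}[Proof of Theorem \ref{flags}(1)]
Write $\ba=(\bb,s)$ with $\bb$ fixed. In sums over $g$, let $g=f_1\cdots f_{k-1}$ run with multiplicity over the products with degrees $\bb$. Put
\[
B(s)=\frac{c_\M(\bb,s)}{\omega(\bb)\omega(s)}=\sum_g\sum_{\deg f=s}\frac1{\Phi(fg)},
\]
and let $D(s)$ be the part of this sum in which $f$ is squarefree and coprime to $g$. The calculation in Lemma \ref{wall}(1), with the prime $t$ included, gives
\begin{equation}\label{Bseries}
(1-y)\sum_sB(s)y^s=\sum_g\frac1{\Phi(g)}\prod_{p\nmid g}\left(1+\frac{y^d}{Q(Q-1)}\right)=\sum_sD(s)(uy)^s.
\end{equation}
Thus $B(s)-B(s-1)=u^sD(s)$, and so
\begin{equation}\label{step}
c_\M(\bb,s-1)-c_\M(\bb,s)=\omega(\bb)\omega(s-1)\,u^s\bigl(B(s)-D(s)\bigr).
\end{equation}
This is positive for $s\ge2$, because $D(s)$ omits $f=t^s$. By symmetry, $c_\M(\ba)$ is strictly decreasing in every $a_i$.

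Now choose the $f_i$ independently and uniformly, and put $h=f_1\cdots f_k$. By Lemma \ref{count},
\[
\frac{c_\M(\ba)}{\omega(\ba)}=\mathbb E\,\frac{|h|}{\Phi(h)}=\sum_{e\text{ squarefree}}\frac{\Pr(e\mid h)}{\Phi(e)}.
\]
We always have $\Pr(e\mid h)\le\prod_{p\mid e}k/Q$. Once $\min a_i\ge\deg e$, the probability equals $\prod_{p\mid e}(1-(1-Q^{-1})^k)$. Dominated convergence gives the limit $L_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The only noncyclic $2\times2$ matrices are the scalars, so $c_\M(1,1)=1-u^2$. It remains to estimate $L_2$. With $x=Q^{-1}$, its factor at $p$ is
\[
\frac{1-x+2x^2-x^3}{1-x}=\frac{(1-x^4)^2(1-x^5)+(2x^7-3x^9+x^{13})}{(1-x^2)^2(1-x^3)}.
\]
The second term of the numerator is positive. Dropping it and using (\ref{euler}), we get
\[
L_2>(1-u^2)(1-u^3)^4(1-u^4)^3\prod_{i\ge5}(1-u^i)^2,
\]
and the ratio of the two sides is $1+O(u^6)$. The right side increases with $q$, exceeds $0.31$ at $q=2$, and equals $1-u^2-4u^3-3u^4+O(u^5)$. It is also at least
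\[
(1-u^2)\left(1-4u^3-3u^4-\frac{2u^5}{1-u}\right)>1-u^2-4u^3-3u^4.\qedhere
\]
\end{proof}

\subsection{The Rate of Convergence}

\begin{proof}[Proof of Theorem \ref{rates}(1)]
Put $w=u^2y$. By Lemma \ref{count}, Lemma \ref{wall}(1) and (\ref{euler}),
\begin{equation}\label{continue}
(1-y)\sum_{s\ge0}c_\GL(r,s)y^s=(1-qw^2)F(w)R(w),
\end{equation}
where
\begin{gather*}
F(w)=\frac1{1+w}\prod_{d\ge1}F_d(w)^{N_d},\\
F_d(w)=1+\frac{w^d}{(Q-1)(1+w^d)}=\frac{1+Qw^d/(Q-1)}{1+w^d},\\
R(w)=\sum_{\deg g=r,\ t\nmid g}\frac1{\Phi(g)}\prod_{p\mid g}\left(1+\frac{Qw^d}{Q-1}\right)^{-1}.
\end{gather*}
The product $F$ converges locally uniformly in $|w|<1$; this recovers Wall's continuation for $r=0$. Each denominator in $R$ cancels against a factor of $F$. Thus (\ref{continue}) is holomorphic for $|y|<q^2$, which proves the estimate for every $\theta<q^2$.

Suppose that the estimate holds for $\theta=q^2$. Then (\ref{continue}) has bounded coefficients as a series in $w$, so it is $O((1-|w|)^{-1})$. Take
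\[
w=\exp\left(\frac{\pi i}m-\frac1{4mq^m}\right),\qquad m\to\infty.
\]
Since $w\to1$ and $R(1)>0$, we would have $\log|F(w)|\le O(m)$. We bound the contribution of each $d$ to $\log|F(w)|$ from below.

For $d=m$ we have $1+w^m\sim1/(4q^m)$, so $F_m(w)\to-3$. As $N_m\sim q^m/m$, the contribution is $(\log3+o(1))q^m/m$.

For $d=jm$ with $j\ge3$ odd, we have $F_d(w)=1-z_d$, where
\[
0<z_d\le\frac{4q^m}{j(q^d-1)}=o(1)
\]
uniformly in $j$. The contribution is at least $-(4+o(1))q^m/(j^2m)$. The sum of $j^{-2}$ over these $j$ is $\pi^2/8-1$.

For every other $d$, the argument of $w^d$ differs from each odd multiple of $\pi$ by at least $\pi/m$. Hence $|1+Qw^d/(Q-1)|\ge\sin(\pi/m)\ge2/m$, and $|F_d(w)|^{-1}\le1+m|w|^d/(2(Q-1))$. Together these $d$ contribute at least $-\frac m2\sum_d|w|^d/d=-O(m^2)$.

Consequently
\[
\log|F(w)|\ge\Bigl(\log3+4-\frac{\pi^2}2+o(1)\Bigr)\frac{q^m}m.
\]
Since $\log3+4-\pi^2/2>0.16$, this is a contradiction.
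\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}(2)]
Take $\bb=(r)$ in (\ref{Bseries}). By (\ref{euler}),
\[
(1-z)\sum_sD(s)z^s=\sum_g\frac1{\Phi(g)}\prod_{p\mid g}\left(1-\frac{z^d}Q\right)\prod_{p\nmid g}\left(1+\frac{z^d-z^{2d}}{Q(Q-1)}\right).
\]
The right side is holomorphic for $|z|<\sqrt q$, and at $z=1$ it equals $\sum_g|g|^{-1}=1$. Hence $D(s)\to1$. The sequence $B(s)$ is nondecreasing, and exceeds $1$ because it is an average of values $|h|/\Phi(h)$. So its limit $B(\infty)$ exceeds $1$, and (\ref{step}) is asymptotic to $\omega(r)\omega(\infty)(B(\infty)-1)u^s$. Summing the tail of this series gives the result.
\end{proof}

\subsection{Expansions of the Limiting Proportions}

\begin{proof}[Proof of Theorem \ref{rates}(3)]
Put $B_r=c_\M(r,\infty)/(\omega(r)\omega(\infty))$. By (\ref{Bseries}),
\[
B_r=\sum_{\deg g=r}\frac1{\Phi(g)}\prod_{p\nmid g}\left(1+\frac1{Q(Q-1)}\right).
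\]
By Lemma \ref{wall}(1), $c_\GL(r,\infty)/(1-u)$ is the same expression with the prime $t$ excluded throughout. With $w=u^2x$, the Euler factor of $\sum_rB_rx^r$ is
\[
1+\frac1{Q(Q-1)}+\frac{x^d}{(Q-1)(1-x^d/Q)}=\frac{1+w^d}{1-x^d/Q}\,H_p(w),
\]
where $H_p(w)=1+1/(Q(Q-1)(1+w^d))$. Put $H=\prod_pH_p$ and $H^+=H/H_t$. Then
\begin{align*}
(1-x)\sum_{r\ge0}c_\GL(r,\infty)x^r&=(1-u)\frac{1-qw^2}{1+w}H^+(w),\\
(1-x)\sum_{r\ge0}B_rx^r&=\frac{1-qw^2}{1-qw}H(w).
\end{align*}
Both $H$ and $H^+$ are $1+O(u)$ uniformly on $|w|\le\frac12$. By Cauchy's inequality their coefficients of $w^j$, for $j\ge1$, are $O_j(u)$. For $r\ge1$, the coefficient of $w^{r+1}$ in the first series is therefore $(-1)^rq+O_r(1)$. Multiplying by $u^{2r+2}$ proves the assertion for groups.

Write $(1-qw^2)H(w)=\sum_je_jw^j$. Then $e_0=1+u+O(u^2)$, $e_1=O(u)$, $e_2=-q+O(1)$, and $e_j=O_j(1)$ for $j\ge3$. The second series gives $B_0=e_0$ and $B_r-B_{r-1}=u^r\sum_{j\le r}e_ju^j$. For $r\ge1$ it follows that
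\[
B_{r+1}-B_r=u^{r+1}(1+O_r(u^2)),\qquad B_{r+1}=1+2u+O_r(u^2).
\]
Hence
\begin{align*}
c_\M(r+1,\infty)-c_\M(r,\infty)&=\omega(r)\omega(\infty)\bigl(B_{r+1}-B_r-u^{r+1}B_{r+1}\bigr)\\
&=-2u^{r+2}+O_r(u^{r+3}).\qedhere
\end{align*}
\end{proof}

\section{Stabilisers of Flags}\label{sflags}

In this section we prove Theorem \ref{flags}(2). All implied constants are absolute. Put $\xi_j=1-(1-u)^j$. Then $\xi_j\asymp\min(1,ju)$ and
\[
\psi=ku-\xi_k=u\sum_{j=1}^{k-1}\xi_j\asymp\min(k^2u^2,ku).
\]

\subsection{The Groups}

Put $c_j=c_\GL(a_1,\dots,a_j)$. Give the tuples $(f_1,\dots,f_j)$ in Lemma \ref{count} probabilities proportional to $1/\Phi(g)$, where $g=f_1\cdots f_j$. Then
\[
c_{j+1}/c_j=\mathbb E\,T_g(a_{j+1}).
\]
Fix $p\ne t$ and $i\le j$. Condition on all the polynomials other than $f_i$, and call their product $g'$. By Lemma \ref{wall}(4), the conditional probability that $p\mid f_i$ is
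\[
\frac{\Phi(g')}{\Phi(g'p)}\cdot\frac{T_{g'p}(a_i-d)}{T_{g'}(a_i)}.
\]
This is at most $1/((1-u)(Q-1))$, and is at least $u(1-u)$ if $d=1$. The same bounds hold if we condition only on $p\nmid f_1\cdots f_{i-1}$. Since $1-(1-\min(x,1))^j$ is concave in $x\ge0$ and vanishes at $0$, we obtain
\[
(1-u)\xi_j\le\Pr(p\mid g)\le(1-u)^{-2}\xi_j\qquad\text{if }d=1.
\]
For $d\ge2$ we have $\Pr(p\mid g)\le\min(1,3ju^2)=O(\xi_j)$.

If $g$ has $m$ distinct linear factors, then $S_g(1)=1-mv$. So Lemma \ref{wall}(2) gives $1-T_g(s)\ge mu^2$ for $s\ge1$. Take expectations in this inequality and in Lemma \ref{one}(3), noting that $\gamma=O(u^2\xi_j)$. This gives
\[
(1-u)^2u\xi_j\le1-\frac{c_{j+1}}{c_j}\le(1+O(u))\,u\xi_j.
\]
The middle term is at most $u\le\frac12$, so bounds of the same form hold for $-\log(c_{j+1}/c_j)$. Summing over $j$, and using $0\le-\log c_1=O(u^3)=O(u\psi)$, proves the result for groups.

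\subsection{The Algebras}

By Theorem \ref{flags}(1) it suffices to bound $c_\M(1,\dots,1)$ above and $L_k$ below. Let $Y_j$ be the number of distinct values among $j$ independent uniform elements of $\F_q$, so that $\mathbb EY_j=q\xi_j$. By Lemma \ref{count}, the proportion for $j$ parts equal to $1$ is $b_j=\mathbb E(1-u)^{j-Y_j}$. Therefore
\[
b_{j+1}=\mathbb E\bigl[(1-u)^{j-Y_j}(1-u^2Y_j)\bigr]\le b_j(1-u\xi_j),
\]
because an increasing and a decreasing function of $Y_j$ have nonpositive covariance. Thus $b_k\le e^{-\psi}$.

Every factor of the product over $p$ in $L_k$ exceeds $1$, so
\[
\log L_k\ge k\log\omega(\infty)+q\log\Bigl(1+\frac{\xi_k}{q-1}\Bigr)+N_2\log\Bigl(1+\frac{1-(1-u^2)^k}{q^2-1}\Bigr).
\]
If $k\ge q$, the first two terms have sum $-ku+\xi_k+O(ku^2)$ and the third is positive. If $k\le q$, the three terms are
\[
-ku-\tfrac32ku^2,\qquad\xi_k+ku^2,\qquad\tfrac12ku^2,
\]
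each with error $O(k^2u^3)$. In both cases $\log L_k\ge-\psi-O(u\psi)$. This completes the proof of Theorem \ref{flags}. \qed

\section{Arbitrary Matrix Algebras}\label{sgeneral}

Let $\A$ be as in Theorem \ref{general}, with Jacobson radical $J$. A subscript denotes extension of scalars. For a prime $p$, let $\lambda_p$ be the image of $t$ in $K=K_p=\F_q[t]/(p)$. Since $\F_q$ is perfect, $J_K$ is the radical of $\A_K$. Call $X$ \emph{cyclic at $p$} if $X-\lambda_p$ has nullity at most $1$ on $V_K$. A matrix is cyclic if and only if it is cyclic at every prime.

\subsection{Cosets of the Radical}

The first lemma is an analogue of the noncommutative Weierstrass preparation argument of \cite{CH}.

\begin{lemma}\label{linear}
Fix $X_0\in\A$ and let $X$ be uniform in $X_0+J$. The nullities of the matrices $X-\lambda_p$, for distinct primes $p$, are independent. Each is distributed as the nullity of a uniform element of $X_0-\lambda_p+J_{K_p}$.
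\end{lemma}

\begin{proof}
Let $h$ be squarefree, let $\lambda$ be the image of $t$ in $R=\F_q[t]/(h)=\prod_{p\mid h}K_p$, and put $Y=X_0-\lambda$. Multiplication by a unit preserves nullities, so it suffices to show that all fibres of
\[
J\times J_R\longrightarrow Y+J_R,\qquad(Z,U)\longmapsto(Y+Z)(1+U)
\]
have the same size. We solve for $(Z,U)$ modulo successive powers of the radical. Changing $(Z,U)$ by $(Z',U')\in J^i\times J_R^i$ changes the image by $Z'+YU'$ modulo $J_R^{i+1}$. This $\F_q$-linear map onto $J_R^i/J_R^{i+1}$ is indeed surjective, since $\lambda^jz\equiv X_0^jz$ modulo $YJ_R^i$ for $z\in J^i$. It depends neither on $(Z,U)$ nor on the target. At each stage, therefore, every solution has the same number of lifts.
\end{proof}

Let $P_p(X_0)$ be the proportion of elements of $X_0+J$ that are cyclic at $p$. The \emph{$p$-profile} of $X_0$ is the list of nullities, over $K$, of $X_0-\lambda_p$ on the simple $\A_K$-modules.

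\begin{lemma}\label{local}
Let $\mu$ be the sum of the nullities of $X_0-\lambda_p$ on the composition factors of $V_K$, counted with multiplicity.
\begin{enumerate}
\item[(1)] The number $P_p(X_0)$ depends only on the $p$-profile of $X_0$. It is either $0$ or at least $Q^{-\mu}$.
\item[(2)] If the $p$-profile has one entry $1$ and all others $0$, then $1-P_p(X_0)\le(\mu-1)/Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\A_K/J_K$ is a product of matrix algebras over fields, and its idempotents and units lift to $\A_K$. Choose an idempotent $e\in\A_K$ whose ranks on the simple modules are given by the profile. There are units $a,b$ with $a(X_0-\lambda_p)b\equiv1-e$ modulo $J_K$. By Lemma \ref{linear}, $P_p(X_0)$ is the probability that $1-e+Z$ has nullity at most $1$, for $Z$ uniform in $J_K$. So it depends only on the profile.

Write $Z$ in blocks with respect to $1-e$ and $e$. The nullity of $1-e+Z$ equals that of the Schur complement $Z_{22}-Z_{21}(1+Z_{11})^{-1}Z_{12}$ on the $\mu$-dimensional space $V_Ke$. This complement is uniform in $eJ_Ke$. If $\mu=0$ then $P_p(X_0)=1$. Otherwise choose a basis of $V_Ke$ in which the nilpotent algebra $eJ_Ke$ is strictly triangular. A strictly triangular matrix has nullity $1$ exactly when its $\mu-1$ entries next to the diagonal are all nonzero. These entries are $K$-linear forms on $eJ_Ke$, and (1) follows.

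For (2) it suffices to show that none of these forms is identically zero. We may check this over an algebraic closure $\overline K$. The cyclic elements form a nonempty Zariski open subset of $\A_{\overline K}$. So do the elements whose image in $\A_{\overline K}/J_{\overline K}$, regarded as a block diagonal matrix with one block for each simple factor, has distinct eigenvalues. Choose $X'$ in both sets.

Modulo the radical, $e$ is a rank one idempotent in a single simple factor. Idempotents that are conjugate modulo the radical are conjugate, so $e$ is conjugate to a spectral idempotent of $X'$. After conjugating $X'$, we may assume that $e$ is its spectral idempotent for an eigenvalue $\lambda'$. Then $(X'-\lambda')e$ lies in $eJ_{\overline K}e$ and has nullity $1$ on $V_{\overline K}e$. All the forms are nonzero at this element.
\end{proof}

\subsection{The Proportion of Cyclic Matrices}

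Let $W_1,\dots,W_\kappa$ be the distinct composition factors of $V$, with multiplicities $\mu_\alpha$, so that $\sum\mu_\alpha=k$. As $V$ is faithful, $\A/J\cong\prod_\alpha\M(m_\alpha,q^{b_\alpha})$, where $\dim W_\alpha=m_\alpha b_\alpha$. For $X$ uniform in $\A$, its images $X_\alpha$ in these factors are independent and uniform. Let $\chi_\alpha$ be the characteristic polynomial of $X_\alpha$ on $W_\alpha$ over $\F_q$.

\begin{proof}[Proof of Theorem \ref{general}(1)]
Fix $\alpha$ and write $b=b_\alpha$, $m=m_\alpha$. A given $\F_{q^b}[t]$-module $M$, of dimension $\ell$ over $\F_{q^b}$, embeds in $(W_\alpha,X_\alpha)$ with probability at most $1/|\Aut M|$. Indeed, there are at most $q^{bm\ell}$ injective linear maps $M\to W_\alpha$, and each is a module homomorphism with probability $q^{-bm\ell}$.

Over $\F_{q^b}$, a prime $p$ splits into $\gcd(b,d)$ primes, each with residue field of order $q^{{\rm lcm}(b,d)}$. Hence
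\begin{equation}\label{divides}
\Pr(p\mid\chi_\alpha)\le\frac d{q^{{\rm lcm}(b,d)}-1}.
\end{equation}
If $b\nmid d$, it follows that $X_\alpha$ fails to be cyclic at $p$ with probability at most $d/(Q^2-1)$. If $b\mid d$, such a failure requires a direct sum of two simple submodules annihilated by $p$. Its probability is then at most
\[
\binom b2\frac1{(Q-1)^2}+\frac b{|\GL(2,Q)|}.
\]

If $X$ is not cyclic at $p$, one of the following holds:
\begin{enumerate}
\item[(i)] some $X_\alpha$ is not cyclic at $p$;
\item[(ii)] $p$ divides two of the $\chi_\alpha$;
\item[(iii)] $p$ divides exactly one $\chi_\alpha$, and $X_\alpha$ is cyclic at $p$.
\end{enumerate}
In case (iii), Lemma \ref{local}(2) applies with $\mu=\mu_\alpha$, so this case contributes at most $\sum_\alpha\Pr(p\mid\chi_\alpha)(\mu_\alpha-1)/Q$. The three cases together contribute $O(k^2d^2Q^{-2})$. Therefore, for every integer $D\ge1$,
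\begin{equation}\label{tail}
\Pr(X\text{ is not cyclic at some prime of degree}>D)=O(k^2Dq^{-D-1}).
\end{equation}

Let $\kappa_0$ be the number of $\alpha$ with $b_\alpha=1$. For a linear prime, the three cases contribute at most $(\kappa-\kappa_0)u^2$, $\binom{\kappa_0}2u^2$ and $(k-\kappa)u^2$, up to a total error $O(k^2u^3)$. Summing over the $q$ linear primes and using (\ref{tail}) with $D=1$, we get
\[
1-c(\A)\le\left(k-\kappa_0+\binom{\kappa_0}2\right)u+O(k^2u^2).
\]
The coefficient is convex in $\kappa_0\in[0,k]$, so it is at most $\max\{k,\binom k2\}$.

For fixed $k$ and large $q$, the diagonal algebra $\F_q^k$ has noncyclic proportion $\binom k2u+O_k(u^2)$. The block diagonal algebra $(\F_{q^2})^k\le\M(2k,q)$ contains cyclic matrices, but an element with an entry in $\F_q$ is noncyclic. Its noncyclic proportion is thus at least $1-(1-u)^k$. These examples show that the coefficient is best possible.
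\end{proof}

For small fields we need a standard consequence of the cycle index of the matrix algebras \cite{St}, \cite[Section 2]{F3}. Fix a finite field $F$, a finite set $\Sigma$ of primes of $F[t]$, and a finite $F[t]$-module $M$ supported on $\Sigma$. As $m\to\infty$, the probability that the $\Sigma$-primary part of $F^m$ under a uniform matrix is isomorphic to $M$ tends to
\begin{equation}\label{law}
\frac1{|\Aut M|}\prod_{\varphi\in\Sigma}\prod_{i\ge1}(1-|\varphi|^{-i}),\qquad\text{where }|\varphi|=|F|^{\deg\varphi}.
\end{equation}
To see this, recall that the cycle index factorises
\[
\sum_m\frac{|F|^{m^2}}{|\GL(m,F)|}z^m=\prod_{i\ge0}(1-z|F|^{-i})^{-1}
\]
over the primes, with factor $\prod_{i\ge1}(1-z^{\deg\varphi}|\varphi|^{-i})^{-1}$ at $\varphi$. Replace the factors belonging to $\Sigma$ by $z^{\dim M}/|\Aut M|$, and compare residues at $z=1$.

\begin{proof}[Proof of Theorem \ref{general}(2)]
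Fix $k$. By part (1), $c(\A)\ge\frac12$ for all but finitely many $q$, so we may also fix $q$. Suppose that $c(\A)\to0$ along a sequence of algebras, each containing a cyclic matrix $X_0$. Passing to a subsequence, assume that $\kappa$ is constant, and that each $m_\alpha$ and $b_\alpha$ is constant or tends to infinity. Call $\alpha$ \emph{small} if both are constant. Choose $D_0\ge1$ with $\dim W_\alpha\le D_0$ for all small $\alpha$, and fix $D>D_0$.

For each $\alpha$ that is not small, consider the $\F_{q^{b_\alpha}}[t]$-module
\[
M_\alpha=\bigoplus_{\deg p\le D_0}\ker p\bigl((X_0)_\alpha\bigr).
\]
Since $X_0$ is cyclic, the order of $M_\alpha$ is bounded in terms of $q$ and $D_0$. Let $\mathcal E$ be the event that
\begin{itemize}
\item $X_\alpha=(X_0)_\alpha$ for every small $\alpha$, and
\item for every other $\alpha$, the sum of the $p$-primary components of $(W_\alpha,X_\alpha)$ with $\deg p\le D$ is isomorphic to $M_\alpha$.
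\end{itemize}
This event depends only on $X$ modulo $J$.

The condition for a small $\alpha$ has constant positive probability. If $b_\alpha\to\infty$, then eventually $M_\alpha=0$, and by (\ref{divides}) the condition for $\alpha$ has probability tending to $1$. Otherwise $b_\alpha$ is constant, $m_\alpha\to\infty$, and there are finitely many possibilities for $M_\alpha$. In (\ref{law}) the relevant primes have degree at most $D$, so $\sum|\varphi|^{-1}\le1+\log D$ and $\sum|\varphi|^{-2}=O(1)$. Thus (\ref{law}) is at least a positive constant times $1/D$. It follows that
\[
\liminf\Pr(\mathcal E)\ge C_1D^{-k},
\]
with $C_1>0$ independent of $D$.

Suppose that $\mathcal E$ holds and $\deg p\le D_0$. For every $\alpha$, the kernels of $p(X_\alpha)$ and $p((X_0)_\alpha)$ are isomorphic $\F_{q^{b_\alpha}}[t]$-modules. The simple $\A_K$-modules are the summands of the $(W_\alpha)_K$ cut out by the primitive idempotents of $\F_{q^{b_\alpha}}\otimes K$. Hence $X$ and $X_0$ have the same $p$-profile. Since $X_0$ is cyclic, we have $P_p(X_0)>0$ and $\mu\le k$, so Lemma \ref{local}(1) gives $P_p(X)\ge Q^{-k}$. If $D_0<\deg p\le D$, then $p$ divides no $\chi_\alpha$, and $P_p(X)=1$.

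By the independence in Lemma \ref{linear}, the probability, given $\mathcal E$, that $X$ is cyclic at all primes of degree at most $D$ is at least $C_2=\prod_{\deg p\le D_0}Q^{-k}$. With (\ref{tail}) this gives
\[
\liminf c(\A)\ge C_1C_2D^{-k}-O(k^2Dq^{-D-1}).
\]
The right side is positive for large $D$, which is a contradiction.
\end{proof}

\end{document}
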